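# Induced Interactions in Spin-Orbit Coupled Two-Dimensional Fermi Gases With a Zeeman Field: Transition Temperature of the Topological Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the medium correction to the transition temperature and pairing gap of a weakly attractive two-dimensional Fermi gas with Rashba coupling $\lambda$ and Zeeman field $h$. Unlike the familiar factor $1/e$, it can be exponentially large, and it can raise $T_c$. In the dilute topological phase with $h>m\lambda^2$, the BCS values are multiplied by $\exp(h/2m\lambda^2-29/20)$. At weak spin-orbit coupling, an enhancement at least of this order holds at every density in the topological phase. We extend the dilute result to any mixture of Rashba and Dresselhaus couplings and to attraction of finite strength.

## 1. Introduction

Spin-orbit coupling (SOC) and a Zeeman field can leave a two-dimensional (2D) Fermi gas with a single Fermi surface. An $s$-wave attraction then produces a topological superfluid [1,2]. Its gap and transition temperature are usually estimated from the BCS mean-field (MF) equations [3–5].

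These equations give the wrong prefactor even at infinitesimal coupling. Gorkov and Melik-Barkhudarov (GMB) showed that the interaction induced by the medium lowers $T_c$ by a finite factor [6,7], which is $1/e$ in 2D [8]. Caldas, Farias and Continentino [9] first considered this correction with Rashba SOC. Lee and Kim pointed out errors in that calculation [10]. They also identified an antiscreening diagram and found numerically that the suppression weakens from about 2.7 to about 1.5 as the SOC grows [11]. References [9–11] treat zero field, where there is no topological phase.

Related ingredients have appeared in other problems. Second-order pairing vertices are known for repulsive gases with SOC, a field, or both [12–14]. GMB and effective-mass corrections have been computed for polar molecules [15], and the renormalization of the Zeeman splitting is familiar from nanowires [16]. We know of no calculation of the prefactor for the attractive Rashba gas in a field.

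Here we obtain this prefactor for all $\lambda,h>0$ and all densities away from the band edges. It has the form

$$T_c/T_{c0}=e^{F_{\rm HF}-F},$$

where $T_{c0}$ is the MF value at the same density, $F$ comes from the induced interaction, and $F_{\rm HF}$ from the Hartree-Fock field. Both exponents are unbounded. In the topological phase at weak SOC, the induced interaction alone suppresses $T_c$ exponentially, but we prove that $F_{\rm HF}$ is larger. We also derive the dilute limit in a second way, which needs neither weak attraction nor isotropic SOC.

The results are leading terms of controlled diagrammatic expansions, in the same sense as those of Refs. [6,8]. We consider pairs with zero total momentum.

Section 2 sets up the model and its MF solution. Section 3 derives the corrections and evaluates them, and Sec. 4 concludes.

## 2. Model Hamiltonian

With $\hbar=k_B=1$ and $g<0$, the Hamiltonian is

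$$H=\sum_{\mathbf k}c_{\mathbf k}^\dagger\Big[\frac{k^2}{2m}-\mu-D(\mathbf k)\Big]c_{\mathbf k}+g\int d^2r\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow,\qquad D=h\sigma_z-\lambda(k_x\sigma_x+k_y\sigma_y).\tag{2.1}$$

The density $n$ is fixed. We measure momenta in energy units, so that $\lambda\to1$ and $m\to b\equiv m\lambda^2$. In spinors and form factors we identify $\mathbf k$ with $k=k_x+ik_y$, and a bar denotes complex conjugation.

We label both helicity bands by the signed eigenvalue $E=\pm\sqrt{h^2+|k|^2}$ of $D$. The spinor, projector and energy are

$$u_k=\frac{(E+h,\,-k)^T}{\sqrt{2E(E+h)}},\qquad P=\frac{E+D}{2E},\qquad \epsilon(E)=\frac{(E-b)^2-b^2-h^2}{2b}.\tag{2.2}$$

The occupied states have $|E|\ge h$ and $E_-<E<E_+$, where

$$E_\pm=b\pm w,\qquad w=\sqrt{b^2+h^2+2b\mu}.$$

Each $E_i$ with $|E_i|>h$ gives a Fermi circle of radius $k_i=\sqrt{E_i^2-h^2}$ and density of states $N_i=b|E_i|/2\pi w$. There is exactly one circle when $|\mu|<h$. This is the topological phase at weak coupling.

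Write $u\wedge u'=u_\uparrow u'_\downarrow-u_\downarrow u'_\uparrow$. The antisymmetrized interaction and the intraband pair form factor are

$$V(1',2';1,2)=g\,\overline{(u_{1'}\wedge u_{2'})}\,(u_1\wedge u_2),\qquad \phi(k)=u_k\wedge u_{-k}=\frac kE .\tag{2.3}$$

The MF temperature solves $-1/g=\Pi_0(T_{c0})$, with

$$\Pi_0=\frac b{4\pi}\int_{|E|>h}\frac{dE}{|E|}\tanh\frac{\epsilon-\mu}{2T}\left[\frac{E^2-h^2}{(E-E_+)(E-E_-)}+\frac{h^2}{E^2+E_+E_-}\right].\tag{2.4}$$

The two terms describe intraband and interband pairs. Only the first has a Cooper logarithm, so $\Pi_0=NL+\text{const}$ at low $T$. Here $L=\ln(\epsilon_0/T)$, $\epsilon_0$ is a fixed energy, and

$$N=\frac12\sum_iN_i\frac{k_i^2}{E_i^2}.\tag{2.5}$$

As usual, the cutoff is traded for the binding energy $\epsilon_B$ through $-1/g=\int d^2k\,(2\pi)^{-2}(|k|^2/b+\epsilon_B)^{-1}$. The bracket in Eq. (2.4) has the partial fractions

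$$\frac{s_+}{E-E_+}+\frac{s_-}{E-E_-}-\frac{s_0E}{E^2+E_+E_-},\qquad s_\pm=\pm\frac{E_\pm^2-h^2}{2wE_\pm},\qquad s_0=\frac{h^2}{E_+E_-}.$$

Integrating them in the topological phase gives, with $\gamma$ Euler's constant,

$$T_{c0}=\frac{2e^\gamma w}{\pi b}\sqrt{\frac{E_+-h}{E_++h}}\left[b\epsilon_B\,(2bE_+)^{s_0}\Big(\frac{h-E_-}{4w^2(h+E_-)}\Big)^{s_-}\right]^{1/(2s_+)}.\tag{2.6}$$

In the perturbative corrections below, $g$ stands for the renormalized coupling $-4\pi/[b\ln(\epsilon_0/\epsilon_B)]$, which vanishes as $\epsilon_B\to0$. Both $g$ and $\epsilon_0$ drop out of the final ratios.

## 3. The Transition Temperature Beyond Mean Field

### 3.1 Corrections that survive at weak coupling

The linearized gap equation is $\Delta=-\Gamma K\Delta$. Here $K$ is the product of two dressed propagators, including the symmetry factor $1/2$, and $\Gamma$ is the irreducible pairing vertex. The first-order vertex has rank one, so $\Gamma=g|\phi\rangle\langle\phi|+\delta\Gamma$, where $|\phi\rangle$ includes the interband components and $\delta\Gamma=O(g^2)$. The instability condition is therefore

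$$-\frac1g=\langle\phi|K(1+\delta\Gamma K)^{-1}|\phi\rangle=\langle\phi|K|\phi\rangle-\langle\phi|K\,\delta\Gamma K|\phi\rangle+\dots\tag{3.1}$$

Each $K$ supplies at most one factor $L=-1/(gN)+O(1)$. Two corrections remain finite as $g\to0$: the first-order self-energy, of order $gL$, and the second-order vertex, of order $g^2L^2$. The next terms are of order $g^2L$, $g^3L^2$ and $g^4L^3$, and they vanish.

In the coefficient of $L^2$, the vertex is static and its legs lie on the Fermi circles. Subtracting the MF equation from Eq. (3.1), we obtain for $g\to0$

$$\ln\frac{T_c}{T_{c0}}=F_{\rm HF}-F,\tag{3.2}$$

$$F_{\rm HF}=-\frac{\delta N}{gN^2},\qquad F=\frac1{4g^2N^3}\sum_{ij}N_iN_j\big\langle\phi(k')\,\delta\Gamma(k',k)\,\bar\phi(k)\big\rangle .\tag{3.3}$$

Here $\delta N$ is the first-order change of $N$ at fixed $n$. The brackets average $k$ over circle $i$ and $k'$ over circle $j$.

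The first-order self-energy is $g(n-M\sigma_z)/2$, where

$$M=n_\uparrow-n_\downarrow=\frac h{2\pi}\int_{\rm occ}dE\,{\rm sgn}E .$$

Its scalar part is absorbed by $\mu$, and the rest shifts $h$ to $h+gM/2$. Hence

$$F_{\rm HF}=\frac M2\Big(\frac{\partial N^{-1}}{\partial h}\Big)_n .\tag{3.4}$$

This term vanishes at $h=0$, which is why it does not appear in Refs. [8–11].

### 3.2 Induced interaction in a Zeeman field

All second-order particle-hole diagrams, screening and antiscreening, are contained in

$$\delta\Gamma=-\int\!\frac{d^2p}{(2\pi)^2}\sum_{3,4}V(k',4;k,3)\,V(-k',3;-k,4)\,\frac{f_3-f_4}{\epsilon_4-\epsilon_3}\;-\;(k'\to-k').\tag{3.5}$$

States 3 and 4 have momenta $p$ and $p+k-k'$ and occupations $f_3$ and $f_4$. The sum runs over their bands. Since $\phi$ is odd, the two terms contribute equally to $F$.

Put $\ell=-k'$ and $\mathbf q=\mathbf k+\boldsymbol\ell$. We use $u_{-k}=\sigma_zu_k$ and the identity $(u\wedge u_3)\overline{(u'\wedge u_3)}=u'^\dagger(1-P_3)u$. They give

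$$F=\frac1{2N^3}\sum_{ij}N_iN_j\big\langle\phi(\ell)\bar\phi(k)\,\chi(k,\ell)\big\rangle,\tag{3.6}$$

$$\chi=\int\!\frac{d^2p}{(2\pi)^2}\sum_{3,4}\frac{f_3-f_4}{\epsilon_4-\epsilon_3}\,[u_\ell^\dagger(1-P_3)u_k]\,[u_\ell^\dagger(1-P_4)u_k],\tag{3.7}$$

where state 4 now has momentum $-\mathbf p-\mathbf q$. For $h=0$ and vanishing SOC, $N_i=N$ and $\chi=N(u_\ell^\dagger u_k)^2$. Equation (3.6) then yields the known value $F=1$.

To evaluate $\chi$, replace $1/(\epsilon_4-\epsilon_3)$ by the mean of $1/(\epsilon_4-\epsilon_3\mp i\eta)$. The symmetry $3\leftrightarrow4$ then turns $f_3-f_4$ into $2f_3$. Because $\epsilon$ is quadratic in the eigenvalue of $D$, the band sum is

$$\sum_4\frac{P_4}{\epsilon_4-\epsilon(E)-i\eta}=\frac bW\Big[\frac1{D-b-W}-\frac1{D-b+W}\Big],\qquad W^2=(E-b)^2+2ib\eta .\tag{3.8}$$

The linear map that reverses the Pauli matrices sends $P$ to $1-P$. It sends $(D-E')^{-1}$ to $(E'-D)/(D^2-E'^2)$. We therefore define

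$$X(E,\mathbf p)=u_\ell^\dagger[E-D(\mathbf p)]u_k,\qquad \mathcal J(E,E')={\rm P}\!\int_0^{2\pi}\frac{d\varphi_{\mathbf p}}{2\pi}\,\frac{X(E,\mathbf p)\,X(E',-\mathbf p-\mathbf q)}{|\mathbf p+\mathbf q|^2+h^2-E'^2},$$

with $|\mathbf p|=p=\sqrt{E^2-h^2}$.

Take $\mathbf q$ along $x$ and set $y=p_x$. The part of the numerator that is even in $p_y$ is a polynomial $Q(y)=Q_0+Q_1y+Q_2y^2$. The denominator is $2q(y+Y)$, with $Y=(q^2+E^2-E'^2)/2q$. Polynomial division gives

$$\mathcal J=\frac1{2q}\left[Q_1-Q_2Y+Q(-Y)\,\frac{{\rm sgn}Y\;\Theta(|Y|-p)}{\sqrt{Y^2-p^2}}\right].\tag{3.9}$$

The radial measure is $|E|\,dE/2\pi$, so

$$\chi=\frac b{2\pi}\left[\int_{\rm occ}dE\;{\rm sgn}E\;\frac{\mathcal J(E,E)-\mathcal J(E,2b-E)}{E-b}+S\right].\tag{3.10}$$

The term $S$ is zero for $h>b$. For $h<b$ the band minimum is a ring at $E=b$, with radius $p_b=\sqrt{b^2-h^2}$, and the limit $\eta\to0$ is not uniform there. Near the ring, the bracket in Eq. (3.8) tends to $2\pi i\,\delta(D-b)$ for ${\rm Im}\,W>0$, while $\int dE\,{\rm Im}\,W^{-1}\to-\pi/2$. What remains is the angular average of $\pi^2Q(y)\,\delta(q^2+2qy)$:

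$$S=\frac{\pi\,Q(-q/2)\,\Theta(2p_b-q)}{q\sqrt{4p_b^2-q^2}},\qquad Q\text{ evaluated at }E=E'=b.\tag{3.11}$$

This term cancels a $1/q$ singularity of the integral in Eq. (3.10).

Equations (3.2), (3.4), (3.6) and (3.9)–(3.11) give the prefactor for one or two Fermi circles. Only two integrations of piecewise algebraic functions are left.

### 3.3 The topological phase

Write $E_F=E_+$, so that $k_F^2=E_F^2-h^2=4\pi n$. Then $M=h(E_F-h)/2\pi$ and $N^{-1}=4\pi E_F(E_F-b)/bk_F^2$. Equation (3.4) becomes

$$F_{\rm HF}=\frac{h^2(2E_F-b)}{b\,E_F(E_F+h)}.\tag{3.12}$$

From here on we take $h>b$ and measure momenta in units of $k_F$. Set $k=z=e^{i\alpha}$ and $\ell=\bar z$, so that $q=2c$ with $c=\cos\alpha$. The Fermi-surface average is the average of the real part over $0<\alpha<\pi/2$. From Eq. (2.2),

$$X=\frac{z\,k_F^2}{E_F}\,(A-y),\qquad A=A_1\cos\alpha+iA_2\sin\alpha,\qquad A_1\pm A_2=\frac{E\pm h}{E_F\pm h}.$$

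Let $A'$ be the value of $A$ at $E'=2b-E$, and let $\kappa^2=(h^2-E'^2)/k_F^2$, which is positive. Equations (3.6) and (3.10) reduce to

$$F=4\int_0^1p\,dp\,\frac{E_F(E_F-b)}{E(E-b)}\,(J_0-J_1),\qquad J_1=\left\langle\frac{(A-y)(A'+q+y)}{|\mathbf p+\mathbf q|^2+\kappa^2}\right\rangle_{\alpha,\varphi_{\mathbf p}}.\tag{3.13}$$

The term $J_0$ comes from $\mathcal J(E,E)$ and is elementary:

$$J_0=\frac14\left\langle\frac{(A+c)^2\,\Theta(c-p)}{c\sqrt{c^2-p^2}}-1\right\rangle=\frac14\Big[A_1(A_1+2)-A_2^2\Big(\frac1p-1\Big)\Big].\tag{3.14}$$

Here we used

$$\left\langle\frac{c\,\Theta(c-p)}{\sqrt{c^2-p^2}}\right\rangle=1,\qquad\left\langle\frac{\Theta(c-p)}{c\sqrt{c^2-p^2}}\right\rangle=\frac1p.\tag{3.15}$$

It is convenient to put $\varepsilon=b/h$, $E_F=h+2bx$ and $E=h+2bxv$, with $0\le v\le1$. The filling $x$ runs from 0 to 1 across the topological phase. In these variables,

$$A=\frac z2\,\frac{1+\varepsilon xv}{1+\varepsilon x}+\frac{\bar z}2\,v,\qquad A'=\frac z2\,\frac{\varepsilon(1-xv)}{1+\varepsilon x}-\frac{\bar z}2\,\frac{1-\varepsilon+\varepsilon xv}{\varepsilon x},$$

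$$1-p^2=(1-v)\frac{1+\varepsilon x(1+v)}{1+\varepsilon x},\qquad \kappa^2=\frac{(1-xv)(1-\varepsilon+\varepsilon xv)}{x(1+\varepsilon x)}.\tag{3.16}$$

### 3.4 Critical temperatures

#### 3.4.1 Low density

Let $x\to0$ at fixed $\varepsilon<1$. Then $A_{1,2}\to(1\pm p^2)/2$, and

$$4\int_0^1p\,J_0\,dp\to\frac14\Big(\frac{13}3-\frac8{15}\Big)=\frac{19}{20},\qquad J_1\to-\frac{\langle\bar z(A-y)\rangle}{2\varepsilon}=-\frac1{4\varepsilon}.$$

Thus $F=h/2b+19/20$, while Eq. (3.12) gives $F_{\rm HF}=h/b-1/2$. We obtain

$$\boxed{\frac{T_c}{T_{c0}}=\exp\Big(\frac h{2m\lambda^2}-\frac{29}{20}\Big)}\tag{3.17}$$

MF theory therefore underestimates $T_c$ when $h>2.9\,m\lambda^2$. At $h=10\,m\lambda^2$ the ratio is about 35, whereas the induced interaction alone would give about $0.003$.

#### 3.4.2 Weak SOC, one Fermi circle

We now show that as $\varepsilon\to0$, uniformly in $0<x<1$,

$$\boxed{\ln\frac{T_c}{T_{c0}}=\frac h{2m\lambda^2}\,[2-\Phi(x)]+O(1),\qquad 0<\Phi(x)<1}\tag{3.18}$$

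with $\Phi$ given by Eq. (3.20) below.

Equation (3.12) gives $F_{\rm HF}=1/\varepsilon+O(1)$. Since $pJ_0$ is bounded, $J_0$ contributes $O(1)$ to $F$. For $J_1$, Eq. (3.16) implies $1-xv=(1-xp^2)[1+O(\varepsilon)]$ and the uniform estimates

$$x\big(|\mathbf p+\mathbf q|^2+\kappa^2\big)=[1+x(q^2+2qy)]\,[1+O(\varepsilon)],$$

$$x(A'+q+y)=-\frac{\bar z}{2\varepsilon}+O(1),\qquad A=\frac{z+p^2\bar z}2+O(\varepsilon).$$

The leading part of $F$ is therefore $\Phi/2\varepsilon$, where

$$\Phi(x)=\int_0^12p\,dp\left\langle\frac{1-qy+p^2\cos2\alpha}{1+x(q^2+2qy)}\right\rangle_{\alpha,\varphi_{\mathbf p}}.\tag{3.19}$$

The error is at most a constant times the same integral with numerator 1.

Define $t\in(0,1)$ by $t+1/t=q+1/(qx)\equiv2Y$, so that the denominator is $2qx(y+Y)$. The averages of $1$, $y$ and $p^2$ against $1/(y+Y)$ over the unit disk are $2t$, $-t^2$ and $t+t^3/3$. With $\beta=q^2/2$, this gives

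$$\Phi(x)=\frac12\Big\langle\tau\Big[1+\beta+qt+\frac{(\beta-1)t^2}3\Big]\Big\rangle_\alpha,\qquad \tau\equiv\frac t{qx}=1-qt+t^2=\frac{1+t^2}{1+xq^2}.\tag{3.20}$$

Because $x<1$, we have $t\le t_1\equiv\min(q,1/q)$, and hence $1/5\le\tau\le1$. The error integral equals $\langle\tau\rangle\le1$, which establishes the uniformity. The integrand of Eq. (3.20) is positive, so $\Phi>0$.

For the upper bound, expand the product using $\tau=1-qt+t^2$ and $\langle\beta\rangle=1$:

$$\Phi=1+\tfrac12\langle tB\rangle,\qquad B=-\beta q+\tfrac13(1-\beta)\,t\,(2-t^2)+\tfrac13(4-\beta)\,q\,t^2 .$$

We split the angular range in two.

**(i) $0<\alpha<\pi/4$, where $\beta>1$.** Here $B\le-q^3/2+1/q<0$ and $t\ge qx/5$. Thus $tB\le-x(q^4-2)/10$. The integral of $q^4-2$ over this range is $\pi+4$.

**(ii) $\pi/4<\alpha<\pi/2$, where $\beta<1$.** Here $\partial_tB\ge2qt-t^2\ge0$ for $t\le t_1$, so

$$qB\le qB(t_1)=\begin{cases}\frac23q^2+\frac16q^4,&q\le1,\\[2pt] \frac{13}6-\frac12q^2-\frac12q^4-\frac1{3q^2},&q\ge1.\end{cases}$$

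Both branches are largest at $q=1$, where they equal $5/6$. Thus $tB=x\tau qB\le5x/6$.

Adding the two ranges,

$$\Phi-1\le\frac x\pi\Big(\frac{5\pi}{24}-\frac{\pi+4}{10}\Big)<0,$$

which completes the derivation of Eq. (3.18). At the ends of the interval, $\Phi(0)=1$ and, setting $t=t_1$, $\Phi(1)=8/9-3\sqrt3/(8\pi)\approx0.68$.

#### 3.4.3 Weak SOC, two Fermi circles

For $\mu>h$, let $\nu=b/2\pi$. Then $M=2\nu h$, $n=2\nu(\mu+b)$ and $N=2\nu b\mu/(h^2+2b\mu)$. Equation (3.4) gives $F_{\rm HF}=h^2/(b\mu)$.

As $b\to0$, the two circles become spin polarized, with radius ratio $\rho=\sqrt{(\mu-h)/(\mu+h)}$. The terms with $i\ne j$ in Eq. (3.6) drop out at leading order. On each circle, $\chi$ reduces up to a phase to the Lindhard function of the opposite spin. That function is constant on the minority circle and does not contribute.

On the majority circle, $\chi=\nu[1-\Theta(c-\rho)\sqrt{1-\rho^2/c^2}]$. Its $p$-wave component is $\langle\chi\cos2\alpha\rangle=-\nu\rho(1-\rho)$, the known Kohn-Luttinger attraction of a polarized gas [13,14]. Inserting this in Eq. (3.6), with $|\phi|^2\simeq2b(\mu+h)/h^2$, we find

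$$\ln\frac{T_c}{T_{c0}}\simeq-F\simeq\frac{h^4\big(\sqrt{\mu^2-h^2}-\mu+h\big)}{8\,m^2\lambda^4\,\mu^3}>0.\tag{3.21}$$

In this regime the induced interaction itself raises $T_c$. In Eqs. (3.18) and (3.21), the limit $g\to0$ is taken before the limit of weak SOC.

#### 3.4.4 Pairing gap and the strictly 2D system

At $T=0$, the logarithm $L$ is replaced by $\ln(\epsilon_0/|\Delta(k)|)$, which is again $-1/(gN)+O(1)$. The gap changes the self-energy and the irreducible vertex only by terms that vanish with $\Delta$. Its shape on the Fermi surface differs from the MF shape by $O(g)$. The subtraction that led to Eq. (3.2) therefore also gives $\Delta/\Delta_0=e^{F_{\rm HF}-F}$.

In strictly 2D the transition is of the Berezinskii-Kosterlitz-Thouless type. Its relative distance from $T_c$ vanishes with the ratio of $T_c$ to the zero-temperature phase stiffness, as it does without SOC [8]. This ratio is exponentially small here, so the same prefactors apply to $T_{\rm BKT}$.

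#### 3.4.5 Realistic SOC and finite attraction

We return to ordinary units. After rotations, any combination of linear Rashba and Dresselhaus terms gives

$$D=h\sigma_z-\lambda_xk_x\sigma_x-\lambda_yk_y\sigma_y .$$

Suppose that $h>b_i\equiv m\lambda_i^2$ for $i=x,y$. Near its minimum, the lower band has masses $m_i=m/(1-b_i/h)$ and form factor $\phi=(\lambda_xk_x+i\lambda_yk_y)/h$. Define

$$r_i=\frac{m_i\lambda_i^2}h=\frac{b_i}{h-b_i},\qquad R=r_x+r_y,\qquad\zeta=\frac{r_x-r_y}R .$$

At low density the coefficient of the Cooper logarithm is $N=nR/2h$.

We now take $n\to0$ at fixed $\epsilon_B$. Let $1/g_*=1/g+\Pi_{\rm vac}$, where $\Pi_{\rm vac}$ is the vacuum pair bubble at threshold. We assume that $g_*<0$ and that there is no few-body bound state or resonance at or below threshold, so that the system is a gas of atoms.

In the low-density expansion [17], the upper band and all high momenta are absorbed into local vertices of a single fermion field. The leading two-body vertex is

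$$\frac{g_*}4\,\bar\phi(k_1'-k_2')\,\phi(k_1-k_2).$$

Since $L\sim1/n$, the prefactor requires the pairing vertex and the self-energy through order $k_F^4$.

A totally antisymmetric polynomial in three momenta has degree at least two. A local three-body vertex is antisymmetric in both its incoming and its outgoing momenta, so it is at least of order $k^4$. Closing one of its lines gives a pairing vertex of order $k_F^6$, which is negligible. Three contributions remain.

**1. Two-body ladder.** Let $T_2$ be the temperature obtained from the exact vacuum amplitude, with Pauli blocking for pairs in the lower band. The MF equation differs from this ladder only by the blocking of interband pairs, which adds $-n/2h+O(n^2)$ to $\Pi_0$. Hence

$$\ln\frac{T_2}{T_{c0}}=\frac n{2hN}=\frac1R.\tag{3.22}$$

**2. Effective masses.** The self-energy is $g_*n|\phi(k)|^2/4$ plus a constant. It gives $\delta m_i/m_i=-g_*nr_i/2h$. By Eq. (3.3), it adds to $\ln T_c$ the amount

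$$\frac{r_x^2+r_y^2}{R^2}=\frac{1+\zeta^2}2.\tag{3.23}$$

**3. Induced interaction within the lower band.** Rescale the Fermi surface to the unit circle. Equation (3.3) for $F$ does not depend on the normalization of $\phi$. We may therefore take $\phi=ak+a'\bar k$, with $a^2+a'^2=1$ and $4a^2a'^2=\zeta^2$.

Put $k=z$ and $k'=-\bar z$, let the loop momenta be $p\mp c$ with $p$ complex, and define $Z=z+c$. Equations (3.3) and (3.5) give

$$F_{\rm low}=\tfrac14\big\langle\phi(\bar z)\,\bar\phi(z)\,\big[\phi(Z-p)\,\phi(Z+p)\,\bar\phi(\bar Z-p)\,\bar\phi(\bar Z+p)\big]_p\big\rangle .$$

The outer average runs over $\alpha$ and over a common rotation of all vectors. The inner one is the normalized Lindhard integral, which for an even function $O$ reads

$$[O]_p=\frac1{2\pi c}\,{\rm P}\!\int_{|p-c|<1}d^2p\,\frac{O}{p_x}.$$

Polynomial division, as in Eq. (3.9), yields

$$[1]_p=1,\quad[p^2]_p=\frac{c^2}3,\quad[|p|^2]_p=1-\frac{c^2}3,\quad[|p|^4]_p=1+\frac{c^4}5,\quad[p^2|p|^2]_p=c^2-\frac{c^4}5 .$$

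The rotation average keeps only terms with equally many barred and unbarred momenta. Thus $F_{\rm low}=(a^6+a'^6)\,C_0+a^2a'^2\,C_1$. With $G=|Z|^2-|p|^2$ and $Z=(3z+\bar z)/2$, the coefficients are

$$C_0=\tfrac14\big\langle\bar z^2[(Z^2-p^2)(Z^2-\bar p^2)]_p\big\rangle=\tfrac14\Big(\frac{27}4-1+\frac1{20}\Big)=\frac{29}{20},$$

$$C_1=\tfrac14\big\langle\big[\{z(Z^2-p^2)+2\bar zG\}\{z(Z^2-\bar p^2)+2\bar zG\}\big]_p\big\rangle=\tfrac14\Big(\frac7{15}+\frac{268}{15}+\frac{178}{15}\Big)=\frac{151}{20}.$$

The three terms of $C_1$ are those of order $G^0$, $G^1$ and $G^2$. Since $a^6+a'^6=1-3a^2a'^2$, we find $F_{\rm low}=29/20+4\zeta^2/5$.

Adding Eqs. (3.22) and (3.23) and subtracting $F_{\rm low}$, we arrive at

$$\boxed{\lim_{n\to0}\frac{T_c}{T_{c0}}=\exp\Big(\frac1R-\frac{19}{20}-\frac{3\zeta^2}{10}\Big)}\tag{3.24}$$

This ratio does not depend on the strength of the attraction.

For Rashba SOC, $\zeta=0$ and $1/R=h/2b-1/2$, so Eq. (3.24) reproduces Eq. (3.17). The two derivations divide the answer differently and use different integrals, and their agreement checks both.

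For Raman coupling with strength $\Omega=2h$ and recoil energy $E_r=b_x/2$, we have $b_y=0$. The ratio is then $\exp(\Omega/4E_r-9/4)$ for $\Omega>4E_r$.

This derivation also explains the large factor. Interband Pauli blocking is one piece of a three-body process whose leading term vanishes by antisymmetry. BCS theory keeps this piece and omits the Hartree-Fock and particle-hole pieces that cancel it. Its $T_{c0}$ therefore contains a spurious factor $e^{-1/R}$.

## 4. Conclusions

We have obtained the weak-coupling prefactor of $T_c$ and $\Delta$ for the 2D Rashba gas in a Zeeman field. The field makes the GMB exponent unbounded and brings in a Hartree-Fock exponent of the same order. Neither the factor $1/e$ nor the induced interaction alone gives the correct result in the topological phase.

At weak SOC, the complete correction multiplies the BCS values by between $e^{h/2m\lambda^2}$ and $e^{h/m\lambda^2}$, up to bounded factors, at every density in that phase. At low density it is given in closed form by Eq. (3.24), for any Rashba-Dresselhaus mixture and for finite attraction below the binding threshold. These are asymptotic results, and $T_c$ is still exponentially small where they apply. They do not cover the strongly paired region near the topological transition.
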